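\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\uns}{u_{\mathrm{ns}}}
\newcommand{\udi}{u_{\mathrm{diag}}}

\title{A degree formula at roots of unity\\ and $u$-invariants of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a degree formula for the values of Hilbert series at roots of unity and apply it to Kaplansky's problem for forms of degree $d\ge 3$. Every sufficiently large integer is the maximal dimension of an anisotropic nonsingular form of degree $d$ over some field, and likewise for diagonal forms. For cubic forms all integers from $10$ on occur.
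\end{abstract}


\section{Introduction}

The {\em $u$-invariant} of a field is the maximal dimension of an anisotropic quadratic form over it. Kaplansky conjectured that it is a power of $2$ whenever it is finite. Merkurjev \cite{Me91} disproved this by realizing all even numbers. Odd numbers are much harder. The values $3$, $5$ and $7$ are impossible, $9$ was realized by Izhboldin \cite{Iz01}, and $2^r+1$, $r\ge3$, by Vishik \cite{Vi09}. Further odd values were announced recently by Karpenko.

The question makes sense in any degree $d$. For a field $F$ let $\uns(d,F)$ be the maximal number of variables of an anisotropic {\em nonsingular} form of degree $d$ over $F$. Let $\udi(d,F)$ be the same number for {\em diagonal} forms (see \cite{Pu09}). In characteristic $0$ we have $\udi\le\uns$, and for $d=2$ both are the usual $u$-invariant. To our knowledge, no analogue of Merkurjev's theorem has been available for $d\ge 3$.

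Merkurjev's method is to adjoin generic zeros of all forms in more than $N$ variables, again and again. It requires a hypersurface $X\subset\PP^{N-1}$ that gains no point on the way. In higher degree the general tools for such statements are the degree formulas of Rost and Merkurjev \cite{Me03} and the degree formula for connective $K$-theory of Zainoulline \cite{Za10}. They produce hypersurfaces without zero-cycles of degree one over fields of cohomological dimension one (see \cite{CM04}, \cite{Co05} and \cite{Za10}). But they involve only Chern numbers, and in prime degree $p$ their standard application separates $N$ from $N+1$ only when $N$ is a power of $p$.

Zainoulline's formula concerns the Euler characteristic $\chi(\OO_X)$, which is the value at $z=0$ of the Hilbert series $\sum_{t\ge0}\chi(\OO_X(t))z^t$. We evaluate Hilbert series at roots of unity instead. Let $d\ge2$, let $p$ be a prime divisor of $d$, and let $q=p^v$ be the largest power of $p$ dividing $d$. Put
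$$
\delta=v\,p^{v-1}(p-1).
$$
We consider integers $N$ such that
\begin{equation}\label{range}
N\ge 6\delta-2,\quad\text{and $N$ is even if $d=2$.}
\end{equation}
Our first result separates $N$ from $N+1$ in this whole range.

\begin{thm}\label{sep}
Assume \eqref{range}. Let $X\subset\PP^{N-1}$ be the generic hypersurface of degree $d$, defined over the field $L_0$ generated over $\bar\QQ$ by its coefficients. Let $L_{i+1}=L_i(Y_i)$, where $Y_i$ is any smooth hypersurface of degree $d$ over $L_i$ with $\dim Y_i>\dim X$. Then, for every $i$, the degrees of all closed points of $X_{L_i}$ are divisible by $p$.

If $q\ge3$ or $N$ is even, the same holds for the generic diagonal hypersurface.
\end{thm}

It leads to the main result of the paper.

\begin{thm}\label{main}
Assume \eqref{range}. Then there is a field $F\supset\bar\QQ$ of cohomological dimension at most $2$ such that
$$
\uns(d,F)=N.
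$$
If $q\ge3$ or $N$ is even, one can also require that $\udi(d,F)=N$. The values for any set of pairwise coprime degrees can be prescribed simultaneously.
\end{thm}

\begin{cor}\label{maincor}
For every $d\ge3$ all but finitely many positive integers are values of $\uns(d,-)$ and of $\udi(d,-)$. Moreover,
\begin{itemize}
\item[i)] if $d=p$ is an odd prime, both invariants take every value $N\ge6p-8$; for cubic forms this means every $N\ge10$;
\item[ii)] if $d\equiv2\pmod4$ and $d\ge6$, then every positive integer is a value of $\uns(d,-)$.
\end{itemize}
\end{cor}

Two limitations should be noted. We do not control singular forms, so we do not determine the values of the $u$-invariant taken over {\em all} forms of degree $d$. And for most $d$ finitely many $N$ are left undecided.

Here is the idea of the proof. Over $L_0$ the Hilbert series of every coherent sheaf on $X$ is $p$-integral at a primitive $q$-th root of unity. The Hilbert series of a rational point is not. The Lefschetz theorem bounds the denominators that can occur, and this bound falls just short of showing that integrality survives over $L_i(Y_i)$. To close the gap we carry two further conditions along the tower. They concern sheaves on $X\times X$, and they do survive by the Lefschetz bound. A sheaf on $X\times Y_i$ that destroys integrality would violate one of them after composition with its transpose. For odd $N$ the argument uses the odd cohomology of $X$, which a quadric does not have.

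Section~2 collects facts on the $K$-theory of hypersurfaces, and Section~3 contains the degree formula. Theorem~\ref{sep} is proved in Section~4, and Theorem~\ref{main} and Corollary~\ref{maincor} in Section~5. Section~6 relates the method to the classical ones.

\paragraph{Notation and conventions}

We fix $d$, $p$, $q$, $\delta$ and $N$ satisfying \eqref{range}, and write
$$
N=2m+\nu,\quad \nu\in\{0,1\},\quad\text{so that}\quad m\ge3\delta-1\ge2\delta.
$$
Let $\zeta$ be a primitive $q$-th root of unity. The ring $R=\ZZ_{(p)}[\zeta]$ is a discrete valuation ring with uniformizer $\pi=1-\zeta$. Its valuation $w$ on $\QQ(\zeta)$ is Galois invariant, and $w(d)=w(q)=\delta$. By $\Lambda$ we denote the set of $q$-th roots of unity other than $1$, and by $\Lambda^*$ the set of primitive ones. For $a\in\Lambda$ we put $\eta_a=1-a$. Then $w(\eta_a)\ge1$, with equality for $a\in\Lambda^*$.

Unless stated otherwise, fields are countable subfields of $\CC$. A function field over such a field $L$ is embedded into $\CC$ over $L$.


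\section{K-theory of hypersurfaces}

\begin{ntt}\label{top}
For a smooth projective variety $V$ let $K(V)$ and $K^1(V)$ be the topological $K$-groups of $V(\CC)$. The natural map $K_0(V)\to K(V)$ respects products, pull-backs and push-forwards \cite{BFM}. We write $\chi$ for the push-forward to a point.

Suppose that $H^*(V,\ZZ)$ is torsion-free. Then the Chern character embeds $K(V)\oplus K^1(V)$ into $H^*(V,\QQ)$, and the lowest nonzero component of $\ch(\alpha)$ is an integral class \cite{AH61}. For two such varieties there is the K\"unneth decomposition \cite{At62}
$$
K(T\times V)=K(T)\otimes K(V)\;\oplus\;K^1(T)\otimes K^1(V).
$$
All this applies to smooth hypersurfaces and their products. If $V$ is a smooth hypersurface of dimension $n\ge1$ with hyperplane class $h$, then $H^{2j}(V,\ZZ)=\ZZ h^j$ for $2j<n$, and odd cohomology occurs only in degree $n$.
\end{ntt}

\begin{ntt}\label{rational}
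Let $T$ be smooth and projective over $L$. An element of $K(T)_R=K(T)\otimes R$ is called {\em $L$-rational} if it comes from $K_0(T)\otimes R$.

Let $Y$ be a smooth geometrically integral variety over $L$. For $\Gamma\in K_0(T\times Y)$ let $\Gamma_{pt}\in K(T)$ be the restriction of $\Gamma$ to the fibre over a point of $Y(\CC)$. It does not depend on the point. By localization, the map $K_0(T\times Y)\to K_0(T_{L(Y)})$ is surjective. Hence the $L(Y)$-rational classes on $T$ are the $R$-linear combinations of the classes $\Gamma_{pt}$.
\end{ntt}

\begin{ntt}
Let $i\colon V\hookrightarrow\PP=\PP^{M-1}$ be a smooth hypersurface of degree $d$, where $M\ge3$. On $V$ and on $\PP$ we put
$$
y=[\OO(-1)],\qquad x=1-y,\qquad \int\alpha=\chi(\alpha y).
$$
We have $K(\PP)=\ZZ[x]/(x^M)$, and $\int_\PP$ extracts the coefficient of $x^{M-1}$. For a polynomial $A\in R[x]=R[y]$, the symbol $A(a)$ always means its value at $y=a$.

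For $a\in\Lambda$ define a class with coefficients in $\QQ(\zeta)$ by
$$
\lambda_a=\frac1{y-a}=\sum_{j\ge0}\eta_a^{-j-1}x^j.
$$
If $g=\sum g_jx^j\in R[x]$, then
\begin{equation}\label{res}
\int_\PP g\lambda_a=\sum_{j<M}g_j\eta_a^{\,j-M}\equiv g(a)\,\eta_a^{-M}\mod R.
\end{equation}
\end{ntt}

\begin{lem}\label{integrals}
Let $A\in R[x]$, and let $a\ne b$ be elements of $\Lambda$. Then $\int_VA$, $\int_VA\lambda_a$ and $\int_VA\lambda_a\lambda_b$ lie in $R$, and
$$
\int_VA\lambda_a^2\equiv-d\,a^{-1}\eta_a^{-M}A(a)\mod R.
$$
The assertions not involving $b$ hold also when $\Lambda=\{a\}$.
\end{lem}

\begin{proof}
We have $i_*1=1-y^d$, and this polynomial is divisible in $R[y]$ by the product of all $y-a$, $a\in\Lambda$. The first assertion follows by the projection formula. For the second, apply \eqref{res} to $g=A\cdot(1-y^d)/(y-a)$, whose value at $a$ is $-d\,a^{-1}A(a)$.
\end{proof}

\begin{ntt}\label{ambient}
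Let $\alpha\in K(V)\otimes\QQ(\zeta)$. The class $i_*\alpha$ is divisible by $x$, and $(1-y^d)/x$ is invertible in $\QQ[[x]]$. So there is a unique
$$
\alpha^0\in\QQ(\zeta)[x]/(x^{M-1})\quad\text{such that}\quad i_*\alpha=(1-y^d)\,\alpha^0.
$$
We view $\alpha^0$ as a class on $V$ and call it the {\em ambient part} of $\alpha$.

The kernel of $i_*$ in rational cohomology lies in $H^{M-2}(V)$ and is killed by $h$. By the Riemann--Roch theorem, $\ch(\alpha-\alpha^0)$ lies in this kernel. Therefore $\alpha-\alpha^0$ has rank zero, is killed by $x$, and vanishes if $\dim V$ is odd.
\end{ntt}

\begin{lem}\label{lefschetz}
If $\alpha\in K(V)_R$ and $2j<\dim V$, then the coefficient $\alpha_j$ of $x^j$ in $\alpha^0$ lies in $R$.
\end{lem}

\begin{proof}
By induction we may subtract $\sum_{l<j}\alpha_lx^l$ from $\alpha$. Then $\ch(\alpha)$ vanishes in degrees below $2j$, and its component of degree $2j$ is $\alpha_jh^j$. Now use \ref{top}.
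\end{proof}

\paragraph{The Hilbert series.}
For $a\in\Lambda^*$ and $\alpha\in K(V)_R$ we set
$$
e_a(\alpha)=\int_V\alpha\lambda_a.
$$
If $i_*\alpha=\sum_{j<M}g_jx^j$, then $\sum_{t\ge0}\chi(\alpha(t))z^t=\sum_jg_j(1-z)^{j-M}$. By \eqref{res}, $e_a(\alpha)$ is the value of this rational function at $z=a$.

\begin{ex}\label{point}
For the class of a closed point of degree $r$ we get $e_a=r/\eta_a$. This lies in $R$ if and only if $p\mid r$.
\end{ex}

\begin{cor}\label{bound}
For $a\in\Lambda^*$ and $\alpha\in K(V)_R$ we have $w(e_a(\alpha))\ge-\lfloor M/2\rfloor$.
\end{cor}

\begin{proof}
By Lemmas~\ref{lefschetz} and \ref{integrals} we may subtract from $\alpha$ the terms $\alpha_jx^j$ with $2j<M-2$. Then $i_*\alpha\in R[x]/(x^M)$ is divisible by $x^{\lceil M/2\rceil}$, and we apply \eqref{res}.
\end{proof}


\section{Degree formula at roots of unity}

In this section $Y\subset\PP^N$ is a smooth hypersurface of degree $d$ over $L$, and $T$ is a smooth projective variety over $L$ with torsion-free cohomology. We fix an $R$-linear map
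$$
\varepsilon\colon K(T)_R\to\QQ(\zeta)
$$
that takes values in $R$ on $L$-rational classes. We put
$$
P=\frac{y^q-1}{y-1}=\prod_{b\in\Lambda}(y-b),\qquad P_b=\frac{P}{y-b}.
$$
Note that $P_b(b)=-q/(b\eta_b)$, so $w(P_b(b))\le\delta-1$.

\begin{ntt}
Let $\Gamma\in K_0(T\times Y)$. Applying $\varepsilon\otimes\mathrm{id}$ to the component of $\Gamma$ in $K(T)\otimes K(Y)$ we obtain a class $\xi\in K(Y)\otimes\QQ(\zeta)$. Its rank is $\varepsilon(\Gamma_{pt})$, and
\begin{equation}\label{xi}
\int_Y\xi\beta=\varepsilon\big(pr_{T*}(\Gamma\cdot pr_Y^*(\beta y))\big)\quad\text{for all }\beta\in K(Y).
\end{equation}
\end{ntt}

\begin{lem}[Degree formula]\label{degree}
Let $Q$ be the polynomial of degree less than $N$ representing $P\xi^0\in\QQ(\zeta)[x]/(x^N)$. For $b\in\Lambda$ put $r_b=-b\,Q(b)/q$. Then $Q\in R[x]$, $w(r_b)\ge-\delta$, and
\begin{equation}\label{partial}
\xi^0=I+\sum_{b\in\Lambda}r_b\eta_b\lambda_b\quad\text{for some }I\in R[x].
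\end{equation}
In particular,
\begin{equation}\label{DF}
\varepsilon(\Gamma_{pt})\equiv\sum_{b\in\Lambda}r_b\mod R.
\end{equation}
\end{lem}

\begin{proof}
The coefficients of $i_*\xi$ are the numbers $\int_Y\xi x^j$. They lie in $R$ by \eqref{xi} and the assumption on $\varepsilon$. We have $1-y^d=xPU$, where $U=1+y^q+\dots+y^{d-q}$. Since $U(1)=d/q$ is a unit of $R$, the polynomial $U$ is invertible in $R[[x]]$. So the equality $i_*\xi=xPU\xi^0$ shows that $Q\in R[x]$, whence $w(r_b)\ge-\delta$.

As $P$ is monic in $y$, we have the partial fraction decomposition
$$
\frac QP=I+\sum_{b\in\Lambda}\frac{Q(b)}{P_b(b)}\,\lambda_b,\qquad I\in R[x].
$$
This is \eqref{partial}. Taking ranks gives \eqref{DF}, because $\eta_b\lambda_b$ has rank one.
\end{proof}

The formula shows that a functional with small denominators stays integral over $L(Y)$.

\begin{cor}\label{persist}
Suppose that $w(\varepsilon(\alpha))\ge\delta-m$ for all $\alpha\in K(T)_R$. Then $\varepsilon$ takes values in $R$ on $L(Y)$-rational classes.
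\end{cor}

\begin{proof}
By assumption $\pi^{m-\delta}P_b\xi\in K(Y)_R$. The ambient part of $P_b\xi$ is $Q\lambda_b$, which is congruent to $Q(b)\lambda_b$ modulo $R[x]$. So its coefficient of $x^{m-1}$ is congruent to $Q(b)\eta_b^{-m}$ modulo $R$. Since $2(m-1)<\dim Y$, Lemma~\ref{lefschetz} gives
$$
w(Q(b))-m\,w(\eta_b)\ge\delta-m.
$$
Hence $w(Q(b))\ge\delta$, that is, $r_b\in R$. We conclude by \eqref{DF} and \ref{rational}.
\end{proof}

For a hypersurface $T\subset\PP^{N-1}$ and $\varepsilon=e_a$, Corollary~\ref{bound} gives only the bound $-m$. The next section makes up for the missing $\delta$.


\section{Separation of hypersurfaces}

\begin{ntt}\label{setup}
Let $W$ be the space of all forms of degree $d$ in $N$ variables over $\bar\QQ$, and let $S$ be the trivial group. If $q\ge3$ or $N$ is even, we also allow $W$ to be the space of diagonal forms. In that case $S=\mu_d^N$, acting on the coordinates. Put $k=\bar\QQ(W)$, and let $X\subset\PP^{N-1}_k$ be the generic member of $W$. It is smooth, and $S$ acts on it.

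For $a,a'\in\Lambda^*$ and $G\in K(X\times X)_R$ we put
$$
e_{aa'}(G)=\chi\big(G\cdot(y\lambda_a\boxtimes y\lambda_{a'})\big),\qquad
\kappa_a=-d\,a^{-1}\eta_a^{-N}.
$$
The functional $e_{aa'}$ equals $e_a\otimes e_{a'}$ on $K(X)\otimes K(X)$ and vanishes on $K^1(X)\otimes K^1(X)$. Using Corollary~\ref{bound} we get
\begin{equation}\label{sizes}
w(e_{aa'}(G))\ge-2m,\qquad w(\kappa_a)=\delta-N.
\end{equation}
\end{ntt}

\begin{lem}\label{odd}
Let $N$ be odd. There are classes $u,u'\in H^{N-2}(X,\ZZ)$ such that $\deg(u\cup u')$ is prime to $p$ and $u'$ is $S$-invariant modulo $p$.
\end{lem}

\begin{proof}
By Poincar\'e duality it suffices to find a nonzero $S$-invariant element of $H^{N-2}(X,\ZZ/p)$. This space has dimension $((d-1)^N-(d-1))/d$, which is positive since $d\ge3$. This settles the case of trivial $S$.

In the diagonal case we have $q\ge3$. Let $X'$ be the diagonal hypersurface of degree $q$ with the same coefficients as $X$. Raising the coordinates to the power $d/q$ gives an $S$-equivariant map $X\to X'$ of degree prime to $p$. So the nonzero space $H^{N-2}(X',\ZZ/p)$ embeds into $H^{N-2}(X,\ZZ/p)$. The group $S$ acts on it through the $p$-group $\mu_q^N$, and hence fixes a nonzero vector.
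\end{proof}

\begin{ntt}
We define an $R$-linear map $s\colon K(X\times X)_R\to R$. For even $N$ we put $s=0$. For odd $N$ we choose $u$ and $u'$ as in Lemma~\ref{odd} and put
$$
s(G)=\frac{\deg\big(\ch(G)\cup(u\times u')\big)}{\deg(u\cup u')}.
$$
This functional vanishes on $K(X)\otimes K(X)$. Its values lie in $R$ because $\ch$ maps $K^1(X)$ into $H^{N-2}(X,\ZZ)$.
\end{ntt}

\begin{dfn}
A field extension $L/k$ is {\em admissible} if the following conditions hold for all $L$-rational classes $\alpha$ on $X$ and $G$ on $X\times X$, and all $a,a'\in\Lambda^*$:
\begin{itemize}
\item[(A)] $w(e_a(\alpha))\ge0$;
\item[(B)] $w(e_{aa'}(G))\ge-m-\delta$ if $a\ne a'$;
\item[(C)] $w\big(\kappa_a^{-1}e_{aa}(G)-s(G)\big)\ge\nu$.
\end{itemize}
\end{dfn}

By (A) and Example~\ref{point}, all closed points of $X$ over an admissible field have degrees divisible by $p$.

\begin{lem}\label{start}
The field $k$ is admissible.
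\end{lem}

\begin{proof}
The universal hypersurface $\mathcal X\subset\PP^{N-1}\times W$ is a vector bundle over $\PP^{N-1}$. Hence $K_0(X)$ is spanned by the powers of $y$, and (A) follows from Lemma~\ref{integrals}.

Two points of $\PP^{N-1}$ impose independent conditions on $W$ unless they lie in the same $S$-orbit. So $\mathcal X\times_W\mathcal X$ is a vector bundle over the complement in $\PP^{N-1}\times\PP^{N-1}$ of the graphs of the elements of $S$. By localization and d\'evissage, $K_0(X\times X)$ is spanned by the classes
$$
y^i\boxtimes y^j\quad\text{and}\quad(\mathrm{id},g)_*(y^j),\qquad i,j\ge0,\ g\in S.
$$

For a class of the first kind, $e_{aa'}$ lies in $R$ and $s$ vanishes. As $w(\kappa_a^{-1})=N-\delta\ge1$, conditions (B) and (C) hold.

For a class $G$ of the second kind, $e_{aa'}(G)=\int_Xy^{j+1}\lambda_a\lambda_{a'}$. By Lemma~\ref{integrals} this lies in $R$ if $a\ne a'$, while
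$$
\kappa_a^{-1}e_{aa}(G)\equiv a^{j+1}\equiv1\mod\pi R.
$$
This proves (B), and (C) for even $N$. For odd $N$ the Riemann--Roch theorem gives $s(G)=\deg(u\cup g^*u')/\deg(u\cup u')\equiv1\bmod p$, so (C) holds as well.
\end{proof}

We come to the central step.

\begin{thm}\label{step}
Let $L$ be admissible, and let $Y$ be a smooth hypersurface of degree $d$ over $L$ with $\dim Y>\dim X$. Then $L(Y)$ is admissible.
\end{thm}

\begin{proof}
Restricting a class $\Gamma$ to a smooth linear section of $Y$ does not change $\Gamma_{pt}$. By \ref{rational} and Bertini's theorem we may therefore assume that $Y\subset\PP^N$.

Conditions (B) and (C) say that the functionals
$$
\pi^{m+\delta}e_{aa'}\quad\text{and}\quad\pi^{-\nu}(\kappa_a^{-1}e_{aa}-s)
$$
take values in $R$ on rational classes. By \eqref{sizes}, their valuations on all of $K(X\times X)_R$ are at least $\delta-m$ and $-\delta$ respectively. Since $m\ge2\delta$, Corollary~\ref{persist} applies to both. So (B) and (C) hold over $L(Y)$.

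It remains to prove (A). Let $\Gamma\in K_0(X_L\times Y)$. We have to show that $e_a(\Gamma_{pt})\in R$ for all $a\in\Lambda^*$. Since (A) holds over $L$, Lemma~\ref{degree} applies to $\varepsilon=e_a$. Denote the resulting class by $\xi_a$ and the resulting numbers by $r_{ab}$. The class $\Gamma$ has integer coefficients, so
\begin{equation}\label{galois}
r_{\sigma a,\sigma b}=\sigma(r_{ab})\quad\text{for all }\sigma\in\mathrm{Gal}(\QQ(\zeta)/\QQ).
\end{equation}

\smallskip
{\em Step 1: composing $\Gamma$ with its transpose.}
One of $X$ and $Y$ has even dimension, so its group $K^1$ vanishes. Thus we can write $\Gamma=\sum_i\alpha_i\boxtimes\beta_i$ in $K(X\times Y)$, with $\alpha_i\in K(X)$ and $\beta_i\in K(Y)$. For $B\in R[x]$ we use the projections of $X\times Y\times X$ to define the $L$-rational class
$$
G_B=pr_{13*}\big(pr_{12}^*\Gamma\cdot pr_{32}^*\Gamma\cdot pr_2^*(x^\nu By)\big)
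=\sum_{i,j}\Big(\int_Y\beta_i\beta_jx^\nu B\Big)\,\alpha_i\boxtimes\alpha_j.
$$
The second expression shows that
$$
s(G_B)=0\quad\text{and}\quad e_{aa'}(G_B)=\int_Y\xi_a\xi_{a'}x^\nu B.
$$
By \ref{ambient} we may replace $\xi_a$ and $\xi_{a'}$ in this integral by their ambient parts. Indeed, either $\nu=1$, or $\nu=0$ and $\dim Y$ is odd. We substitute \eqref{partial} and apply Lemma~\ref{integrals} with $M=N+1$. Since $w(r_{ab}\eta_b)\ge1-\delta$, we obtain
\begin{equation}\label{expand}
e_{aa'}(G_B)\equiv\sum_{b\in\Lambda}\gamma_{aa'b}\,B(b)\mod\pi^{2-2\delta}R,
\end{equation}
where $\gamma_{aa'b}=-d\,b^{-1}\eta_b^{1-2m}\,r_{ab}\,r_{a'b}$. Put
$$
g_{ab}=w(\gamma_{aab})=\delta-(2m-1)\,w(\eta_b)+2\,w(r_{ab})\in\ZZ\cup\{\infty\}.
$$
Then $2w(\gamma_{aa'b})=g_{ab}+g_{a'b}$, and $g_{\sigma a,\sigma b}=g_{ab}$ by \eqref{galois}.

\smallskip
{\em Step 2: using condition} (B).
Let $a\ne a'$ and take $B=P_b$. Only the term with index $b$ remains in \eqref{expand}. Condition (B) over $L$ gives $w(\gamma_{aa'b}P_b(b))\ge-m-\delta$. As $w(P_b(b))\le\delta-1$, we get
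\begin{equation}\label{pair}
g_{ab}+g_{a'b}\ge-2m-4\delta+2\quad\text{for all }a\ne a'\text{ and }b\in\Lambda.
\end{equation}
If $b$ is not primitive, it is fixed by some $\sigma\ne1$. Then $\sigma a\ne a$ and $g_{\sigma a,b}=g_{ab}$. So \eqref{pair} and the inequality $m\ge3\delta-1$ yield
\begin{equation}\label{imprim}
g_{ab}\ge-m-2\delta+1\ge\delta-2m\quad\text{for }b\in\Lambda\setminus\Lambda^*.
\end{equation}

Now suppose that $e_a(\Gamma_{pt})\notin R$ for some $a$. By the degree formula \eqref{DF} there is a root $b$ with $w(r_{ab})\le-1$, and then
\begin{equation}\label{big}
g_{ab}\le\delta-2m-1.
\end{equation}
By \eqref{imprim} this $b$ is primitive. If $b'$ is another primitive root, choose $\sigma\ne1$ with $\sigma b'=b$. From \eqref{pair} and \eqref{big} we get
$$
g_{ab'}=g_{\sigma a,b}\ge3-5\delta\ge\delta-2m.
$$
Thus $g_{ab'}\ge\delta-2m$ for every $b'\in\Lambda$ different from $b$.

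\smallskip
{\em Step 3: using condition} (C).
Take $a'=a$ and $B=1$ in \eqref{expand}. The error term has valuation at least $2-2\delta\ge\delta-2m$. By Step~2, the term with index $b$ has strictly smaller valuation than all the others. Hence $w(e_{aa}(G_1))=g_{ab}$. Since $s(G_1)=0$, we obtain from \eqref{sizes} and \eqref{big} that
$$
w\big(\kappa_a^{-1}e_{aa}(G_1)-s(G_1)\big)\le(N-\delta)+(\delta-2m-1)=\nu-1.
$$
This contradicts (C) over $L$. So (A) holds over $L(Y)$.
\end{proof}

Theorem~\ref{sep} follows from Lemma~\ref{start} and Theorem~\ref{step} by induction on $i$.


\section{Fields with prescribed $u$-invariants}

To control the cohomological dimension, and to treat several degrees at once, we need three more kinds of extensions.

\begin{lem}\label{harmless}
Let $L$ be admissible. Then $L(Z)$ is admissible in each of the following cases:
\begin{itemize}
\item[i)] $Z$ is an affine space;
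\item[ii)] $Z$ is a smooth hypersurface of positive dimension and of degree prime to $p$;
\item[iii)] $Z$ is a torsor under a simply connected semisimple group $H$ over $L$.
\end{itemize}
An increasing union of admissible fields is admissible.
\end{lem}

\begin{proof}
Let $T$ be $X_L$ or $X_L\times X_L$, and let $\Gamma\in K_0(T\times Z)$. By \ref{rational} it suffices to show that $\Gamma_{pt}$ is $L$-rational.

In case i) the map $K_0(T)\to K_0(T\times Z)$ is surjective. The same holds in case iii). Indeed, $K_0(T)$ is the $H$-equivariant $K_0$ of $T\times Z$, and for simply connected semisimple $H$ the forgetful map from equivariant to ordinary $K_0$ of a smooth $H$-variety is surjective \cite{Me97}. In case ii) there is a closed point $z\in Z$ of degree $r$ prime to $p$. The class $r\,\Gamma_{pt}$ is the image of $pr_{T*}(\Gamma\cdot pr_Z^*[\OO_z])$, and $r$ is a unit of $R$.

The last assertion holds because $K_0$ commutes with increasing unions of fields.
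\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use the tower construction of \cite{Me91}. Take $X$ and $k$ as in \ref{setup}, with $X$ diagonal if $q\ge3$ or $N$ is even. Over a countable field $L\supset k$ consider the following varieties, which are countable in number:
\begin{itemize}
\item the smooth hypersurfaces of degree $d$ and of dimension at least $N-1$;
\item the Weil restrictions from $L'$ to $L$ of the varieties $\{\mathrm{Nrd}_D=c\}$, where $L'/L$ is a finite extension, $D$ is a central simple $L'$-algebra and $c\in L'^{\times}$.
\end{itemize}
The latter are torsors under the simply connected groups $R_{L'/L}\mathrm{SL}_1(D)$.

Starting from $k$, adjoin the function fields of these varieties one after another and take the union. Repeat this process countably many times, and let $F$ be the resulting field. By Lemma~\ref{start}, Theorem~\ref{step} and Lemma~\ref{harmless}, the field $F$ is admissible. So $X(F)=\emptyset$. On the other hand, every nonsingular form of degree $d$ over $F$ in more than $N$ variables is defined at some stage, and so it has a nontrivial zero. Hence $\uns(d,F)=N$. If $X$ is diagonal, then also $\udi(d,F)=N$.

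Similarly, the reduced norm is surjective for every central simple algebra over every finite extension of $F$. By Suslin's theorem (see \cite[II.4.5]{Se97}), the field $F$ has cohomological dimension at most $2$.

Finally, suppose we are given pairwise coprime degrees $d_j$, together with primes $p_j\mid d_j$ and integers $N_j$ satisfying \eqref{range}. Start from the field generated over $\bar\QQ$ by the independent coefficients of all the hypersurfaces $X_j$, and include the hypersurfaces of all the degrees $d_j$ in the construction. By parts i) and ii) of Lemma~\ref{harmless}, the resulting field is admissible for every $X_j$.
\end{proof}

\begin{ex}\label{small}
For every $d\ge3$ the numbers $1$, $2$ and $3$ are values of $\uns(d,-)$. In this example fields need not be countable.

An algebraically closed field gives the value $1$. For the value $2$, start with $z_1^d-tz_2^d$ over $\CC(t)$ and repeatedly adjoin function fields of smooth plane curves of degree $d$. These extensions are regular, so the form stays anisotropic.

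For the value $3$, let $C$ be the curve $z_1^d+tz_2^d+t^2z_3^d=0$ over $\CC((t))$. Comparing valuations shows that $d\mid2r$ for the degree $r$ of any closed point of $C$. So $C$ has no divisor of degree one. As the Brauer group of $\CC((t))$ vanishes, the torsor $\mathrm{Pic}^1_C$ has no rational point. A smooth surface in $\PP^3$ has trivial Albanese variety, so every rational map from it to this torsor is constant. Therefore neither $\mathrm{Pic}^1_C$ nor $C$ gains a point in a tower of function fields of such surfaces.
\end{ex}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Every $d\ge3$ has a prime divisor $p$ for which $q\ge3$, so Theorem~\ref{main} gives the first assertion. For $d=p$ we have $6\delta-2=6p-8$, which gives i). For $d\equiv2\pmod4$ take $p=2$. Then $\delta=1$, and Theorem~\ref{main} covers all $N\ge4$. Example~\ref{small} completes the proof of ii).
\end{proof}


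\section{Comparison with the classical methods}

\begin{ntt}
Let $X$ and $Y$ be smooth hypersurfaces of prime degree $p$, and assume that $p$ divides the degrees of all closed points of $X$. Suppose that
$$
\dim X<p^r-1\le\dim Y.
$$
The additive Chern number of a smooth linear section of $Y$ of dimension $p^r-1$ is not divisible by $p^2$. So the degree formula of \cite{Me03} shows that there is no rational map $Y\dashrightarrow X$. For $p=2$ this is Hoffmann's separation theorem \cite{Ho95}.

This argument applies to every such $X$, but it distinguishes forms in $N$ variables from forms in $N+1$ variables only for $N=p^r$. Theorem~\ref{step} applies to every $N$ satisfying \eqref{range}. In exchange it needs a stronger hypothesis on $X$, and that hypothesis is inherited by $X_{L(Y)}$.
\end{ntt}

\begin{ex}
Let $d=2$. Then $R=\ZZ_{(2)}$ and $\Lambda=\{-1\}$, so condition (B) is empty. A module of dimension $r$ over the even Clifford algebra of $X$ defines a sheaf on $X$ with Hilbert series $r/(1-z)^{N-1}$ (cf.\ \cite{Sw85}). Its value at $-1$ is $r/2^{N-1}$. Hence condition (A) forces the even Clifford algebra to be a division ring.

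So condition (A) takes the place of the Schur index in Merkurjev's construction, and Theorem~\ref{step} takes the place of his index reduction theorem. Corollary~\ref{bound} extends the classical fact that the dimension of a Clifford module is divisible by a large power of $2$. For $d=2$, Theorem~\ref{main} recovers Merkurjev's fields with even $u$-invariant $N\ge4$.
\end{ex}

\begin{ex}
Let $N$ be odd. A quadric has no odd cohomology, so the functional $s$ cannot be constructed for $d=2$. Indeed, Theorem~\ref{main} is false for $d=2$ and $N=5$ or $7$. For $d=6$ and $p=2$ the ring $R$ and the set $\Lambda$ are the same as for quadrics, but $H^{N-2}(X,\ZZ)\ne0$. This is why $5$ and $7$ occur for nonsingular sextic forms.
\end{ex}


\end{document}
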